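\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newcommand{\FF}{\mathbb F}
\newcommand{\KK}{\mathbb K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}
\title{Exceptional quadratic APN functions are Gold functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aubry, McGuire and Rodier conjectured that, up to equivalence, only the Gold and Kasami functions are almost perfect nonlinear (APN) over infinitely many extensions of a finite field. We prove this conjecture for all quadratic functions. More precisely, every quadratic APN polynomial over $\FF_{2^n}$ of degree at most $2^{n/4}$ is extended affine equivalent to a Gold function. This bound is optimal up to a constant factor. The proof compares a space of roots of a linearized polynomial with its Galois conjugates.
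\end{abstract}

\section{Introduction}

A polynomial $F$ is \emph{almost perfect nonlinear} (APN) over $\FF_{2^n}$ if the equation $F(x+a)+F(x)=b$ has at most two solutions in $\FF_{2^n}$ for all $a,b\in\FF_{2^n}$ with $a\ne0$. These functions offer the best resistance to differential cryptanalysis \cite{Ny}. A polynomial is \emph{exceptional} APN if it is APN over infinitely many extensions of its field of coefficients.

The classical examples are the Gold functions $x^{2^k+1}$ and the Kasami functions $x^{4^k-2^k+1}$. Hernando and McGuire \cite{HM}, continuing \cite{JMW}, showed that there are essentially no other exceptional monomials. In 2010 Aubry, McGuire and Rodier \cite{AMR} conjectured that every exceptional APN polynomial is CCZ-equivalent to one of these.

Work on the conjecture has proceeded according to the degree. Odd degrees other than the Gold and Kasami exponents are excluded in \cite{AMR}, as are polynomials of degree $2\bmod 4$ with a term of odd degree. Degrees $12$ and $20$ are treated in \cite{Ro,Ca}, and the Gold degrees by Agrinsoni, Janwa and Delgado \cite{AJD}. Aubry, Herbaut and Issa \cite{AHI} deal with the degrees $2^s(2^k+1)$, where $s\ge2$ and $\gcd(s,k)\le2$, provided that the second leading coefficient is non-zero.

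A polynomial is \emph{quadratic} if the largest binary weight of its exponents is two. Almost all known non-monomial APN functions are equivalent to quadratic ones, so these are the natural candidates for a counterexample. Apart from affine terms, a quadratic polynomial has degree $2^s(2^k+1)$, and for $s\ge2$ its second leading coefficient vanishes. Thus the results above reach only $s\le1$ and a few small degrees. Byrne and McGuire \cite{BM} excluded many quadratic binomials, but to our knowledge the general quadratic case has remained open.

Here we settle it. We prove that a quadratic APN polynomial over $\FF_{2^n}$ of degree at most $2^{n/4}$ has the form
\begin{equation}\label{gold}
F(x)=L_1\bigl(L_2(x)^{2^k+1}\bigr)+L_3(x),
\end{equation}
where $\gcd(k,n)=1$, $L_1$ and $L_2$ are linearized permutations of $\FF_{2^n}$, and $L_3$ is affine. Consequently, the exceptional quadratic APN polynomials are exactly those in \eqref{gold}. The bound $2^{n/4}$ cannot be replaced by $16\cdot2^{n/4}+1$. Non-quadratic functions are not considered in this paper.

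One step of our proof resembles the method by which Giuzzi and Zullo \cite{GZ}, following \cite{HTM}, recognize twisted Gabidulin codes. They intersect a subspace with a Galois conjugate. If the two coincide, the subspace descends to the fixed field; if they do not, Grassmann's formula gives structural information. A similar alternative arises here for a space $N$ of roots of a linearized polynomial over a function field. If $N$ differs from a conjugate, a dimension count produces too many rational components of a curve. If $N$ descends, it comes from the factor $L_2$. The use of Galois groups of linearized polynomials in exceptionality problems follows Ferraguti and Micheli \cite{FM}.

\subsection{Structure of the paper}
In Section~\ref{prelim} we attach three spaces of roots to a quadratic polynomial and describe them near $0$ and $\infty$. In Section~\ref{charact} we show that $N$ coincides with its conjugates (Theorem~\ref{stable}) and deduce the characterization of Gold functions (Theorem~\ref{main}). Section~\ref{disting} contains the classification of the exceptional polynomials, a test for recognizing them, the sharpness of the bound and some open problems.

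\section{Preliminaries}\label{prelim}

Let $\FF=\FF_{2^n}$, let $\KK$ be its algebraic closure and let $\phi$ be the automorphism $c\mapsto c^{2^n}$ of $\KK$. We write $\wp(t)=t^2+t$ and $[i]=2^i$ for $i\in\mathbb Z$. Negative $i$ are allowed since we compute in perfect rings. A polynomial $\sum b_ix^{[i]}$ is \emph{linearized}, and it is \emph{affine} if a constant term is allowed.

\subsection{Quadratic functions and linearized polynomials}

Up to affine terms, a quadratic polynomial is a non-zero polynomial
\begin{equation}\label{DO}
F(x)=\sum_{0\le i<j}a_{ij}x^{[i]+[j]}\in\FF[x].
\end{equation}
Put $a_{ji}=a_{ij}$ and $a_{ii}=0$. Write the degree of \eqref{DO} as $\Delta=[r]+[s]$ with $r>s$, and set
\[ k=r-s,\qquad D=\max\{j-i: a_{ij}\ne0\}\ge k. \]
The polar form of $F$ and its adjoint with respect to $x$ are
\begin{align*}
B(x,y)&=\sum_{i,j}a_{ij}x^{[i]}y^{[j]}=\sum_{i=0}^rA_i(y)x^{[i]},\\
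B^*(y,z)&=\sum_{i,j}\bigl(a_{ij}zy^{[j]}\bigr)^{[-i]}=\sum_{j=-D}^{D}c_j(z)y^{[j]}.
\end{align*}
Here $c_0=0$ and $c_{-j}=c_j^{[-j]}$. Let $\cX$ and $\cY$ be the plane curves $B=0$ and $(B^*)^{[r]}=0$. By a \emph{component} we mean an absolutely irreducible component. The polynomial $F$ is APN over $\FF$ if and only if all affine $\FF$-points of $\cX$ lie on the lines $x=0$, $y=0$ and $x=y$.

\begin{definition}
The polynomial \eqref{DO} is \emph{primitive} if it is monic, $A_0\neq0$, and neither the $A_i$ nor the $c_j$ have a common root in $\KK^*$.
\end{definition}

\begin{lemma}\label{decomp}
Every quadratic $F\in\FF[x]$ can be written over $\FF$ as $L_1\circ F_0\circ L_2+L_3$, with $F_0$ primitive, $L_1,L_2$ linearized and $L_3$ affine. If $F$ is APN over an extension $\mathbb E$ of $\FF$ with $|\mathbb E|>2$, then $L_2$ permutes $\mathbb E$ and $F_0$ is APN over $\mathbb E$.
\end{lemma}
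\begin{proof}
The linearized polynomials over $\FF$ form a left and right Euclidean ring under composition \cite{Ore}. We discard affine terms and argue by induction on the degree.

Write $F=\sum_{j\ge1}F_j(x^{[j]+1})$ with $F_j$ linearized. Then $c_j=F_j^*$, where the adjoint $(\sum b_ix^{[i]})^*=\sum(b_ix)^{[-i]}$ reverses composition. Let $L=\sum F_j\circ M_j$ be a greatest common left divisor of the $F_j$. If $\deg L>1$, it splits off $F$ on the left. If $\deg L=1$, then some $F_j$ has a term in $x$, so $A_0\ne0$. Moreover, a common root of the $c_j$ is then a root of $L^*$, hence zero.

Now let $L$ be a greatest common right divisor of the $A_i$. By symmetry $B(x,y)=B_0(L(x),L(y))$ for a polar form $B_0$. If $\deg L>1$, it splits off $F$ on the right, up to affine terms. If $\deg L=1$, the $A_i$ have no common non-zero root. Scalars are absorbed in $L_1$.

Finally, a root $c\in\mathbb E^*$ of $L_2$ would give $B(c,y)\equiv0$. If $B_0$ is the polar form of $F_0$, every zero of $B_0(L_2(x),L_2(y))$ is a zero of $B$. This proves the last assertion.
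\end{proof}

We shall study the following condition.
\begin{quote}
(H)\quad $F$ is primitive, and the only components of $\cX$ defined over $\FF$ are the lines $x=0$, $y=0$ and $x=y$.
\end{quote}

\begin{lemma}\label{weil}
If $F$ is primitive and APN over $\FF$, and $\Delta\le2^{n/4}$, then {\rm(H)} holds.
\end{lemma}
\begin{proof}
A further component over $\FF$ has degree $t\le\Delta-3$. By the Weil bound for plane curves \cite{AP}, it has at least $2^n+1-(t-1)(t-2)2^{n/2}$ projective $\FF$-points. This exceeds $2^{n/2}(\Delta^2-t^2)>4t$. At most $4t$ of its points lie on the three lines or at infinity, a contradiction.
\end{proof}

\emph{From now on, up to and including Proposition~\ref{monomial}, we assume {\rm(H)}.}

\subsection{Spaces of roots and their conjugates}

For $y$ and $z$ transcendental over $\KK$ define the $\FF_2$-spaces
\[ V_y=\{x:B(x,y)=0\},\quad V_y^*=\{\zeta:B^*(y,\zeta)=0\},\quad R_z=\{w:B^*(w,z)=0\}, \]
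of dimensions $r$, $r$ and $2D$. The tri-additive expression
\[ \Theta(x,y,z)=\sum_{i,j}\sum_{l=1}^{i}\bigl(a_{ij}zx^{[i]}y^{[j]}\bigr)^{[-l]} \]
and its symmetrization $\langle x,y\rangle_z=\Theta(x,y,z)+\Theta(y,x,z)$ satisfy
\begin{equation}\label{wp}
\begin{aligned}
\wp\,\Theta(x,y,z)&=zB(x,y)+xB^*(y,z),\\
\wp\langle x,y\rangle_z&=xB^*(y,z)+yB^*(x,z).
\end{aligned}
\end{equation}
They therefore define pairings $V_y\times V_y^*\to\FF_2$ and $R_z\times R_z\to\FF_2$. These are the pairings of Elkies and Poonen \cite{Po}; see also \cite{GV}. Both are perfect. Indeed, for $0\neq\zeta\in V_y^*$ we have $\wp\,\Theta(x,y,\zeta)=\zeta B(x,y)$, so $\Theta(\cdot,y,\zeta)$ has only half as many roots as $B(\cdot,y)$. The same argument applies to $R_z$. We put $Q(w)=\Theta(w,w,z)$, so that $Q(v+w)=Q(v)+Q(w)+\langle v,w\rangle_z$.

For a transcendental $t$, let $G_t$ be the group of automorphisms of $\overline{\KK(t)}$ over $\KK(t)$. Let $\Phi_t$ be the coset of the automorphisms which fix $t$ and induce $\phi$ on $\KK$. These automorphisms preserve the relevant pairing, and $Q$ as well when $t=z$. A $G_t$-orbit is called \emph{rational} if it is stable under $\Phi_t$.

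The $G_y$-orbits on $V_y$ correspond to the components of $\cX$ other than $y=0$. By primitivity, the non-zero elements of $V_y^*$ and of $R_z$ are transcendental. Hence the non-zero $G_y$-orbits on $V_y^*$ and the non-zero $G_z$-orbits on $R_z$ both correspond to the components of $\cY$ other than the axes. In each case an orbit is rational exactly when its component is defined over $\FF$. Thus (H) says that \emph{the only rational orbits in $V_y$ are $\{0\}$ and $\{y\}$}.

A point of $\cY$ with a transcendental coordinate lies on a unique component. We write $\sim$ for the relation of lying on the same component.

\begin{lemma}\label{orbits}
Let $U$ be $V_y^*$, or a quotient of $V_y$ by a $\Phi_y$-stable subspace. Then $U$ has at most one non-zero rational orbit, and its size is a power of $2$. For $U=V_y^*$ such an orbit $O^*$ exists, and some linear form on $V_y^*$ is identically $1$ on $O^*$.
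\end{lemma}
\begin{proof}
Replace $G_y$ and $\Phi_y$ by their finite images in $\mathrm{GL}(V_y)$. A vector fixed by $g\in\Phi_y$ has a rational orbit, so the fixed space of $g$ on $V_y$ is $\{0,y\}$. Thus $g$ has a single Jordan block with eigenvalue $1$. It therefore fixes at most one non-zero vector of $U$, and exactly one of $V_y^*$.

On a rational orbit, the elements of $\Phi_y$ have one fixed point on average, as in \cite{FGS}. Hence a non-zero rational orbit $O\subseteq U$ is unique, and every $g\in\Phi_y$ has a fixed point in $O$.

Let $\Sigma$ be a Sylow $p$-subgroup of $G_y$, with $p$ odd. By the Frattini argument some $g\in\Phi_y$ normalizes $\Sigma$. In the decomposition $V_y=V_y^\Sigma\oplus[V_y,\Sigma]$ the vector $y$ lies in the first summand. So $g-1$ is invertible on $[V_y,\Sigma]$, and hence on $[U,\Sigma]$. The fixed point of $g$ in $O$ is then fixed by $\Sigma$, whence $p\nmid|O|$.

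It follows that a Sylow $2$-subgroup of $G_y$ is transitive on $O^*$. It fixes a non-zero linear form on the span of $O^*$, and this form must be $1$ on $O^*$. Extend it to $V_y^*$.
\end{proof}

We denote by $\Gamma$ the component of $\cY$ corresponding to $O^*$. Apart from the axes, it is the only component of $\cY$ defined over $\FF$.

\subsection{Roots near zero and infinity}

We use non-trivial absolute values on $\overline{\KK(t)}$. The residue field is $\KK$, and $\bar a$ denotes the residue of an element with $|a|\le1$. Two absolute values which agree on $\KK(t)$ are conjugate under $G_t$. Roots are located by the Newton polygon: the terms which dominate at a given radius determine the number and the leading coefficients of the roots of that size.

Suppose $|t|\ne1$. Then $\Phi_t$ contains isometries, and the isometries in $G_t$ form the inertia group. If $w$ is separable over $\KK(t)$ and $|w|=|t|^{a/b}$ in lowest terms, its inertia orbit has at least $b$ elements. If $b$ is a power of $2$, the same holds for the wild inertia group, whose elements satisfy $|gw+w|<|w|$.

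Let $M(\alpha,\beta)=\max\{\alpha^{[i]}\beta^{[j]}:a_{ij}\ne0\}$, a symmetric function. Every monomial of $zB(x,y)$, $xB^*(y,z)$ and $\Theta(x,y,z)$ is a positive power of some $a_{ij}zx^{[i]}y^{[j]}$. So these three expressions have absolute value less than $1$ whenever $|z|M(|x|,|y|)<1$. Furthermore,
\begin{equation}\label{top}
M(\alpha,\beta)=\alpha^{[r]}\beta^{[s]}\qquad\text{if }\alpha\ge\beta>1,
\end{equation}
and the maximum is attained only at $(r,s)$ and, when $\alpha=\beta$, at $(s,r)$. To see this, write $\alpha^{[i]}\beta^{[j]}=(\alpha/\beta)^{[i]}\beta^{[i]+[j]}$.

Let $\Tr$ be the trace of $\FF_{2^k}$ over $\FF_2$. Suppose that $\beta>1$, $|y|\le\beta$, $|x+\lambda y|<\beta$ and $|z|\beta^\Delta\le1$, and that $\lambda$ and $\mu=\overline{zy^\Delta}$ lie in $\FF_{2^k}$. Only the pairs $(r,s)$ and $(s,r)$ contribute to the residue of $\Theta$, so
\begin{equation}\label{res}
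\overline{\Theta(x,y,z)}=\sum_{l=s+1}^{r}(\lambda^{[s]}\mu)^{[-l]}=\Tr(\lambda^{[s]}\mu).
\end{equation}

\begin{lemma}\label{infty}
Let $|y|>1$ and $W_y=\{\zeta\in V_y^*:|\zeta y^\Delta|\le1\}$. Call $\overline{\zeta y^\Delta}$ the \emph{label} of $\zeta\in W_y$.
\begin{enumerate}
\item The map $x\mapsto\overline{x/y}$ is defined on $V_y$ and has image $\FF_{2^k}$. The label is an isomorphism $W_y\to\FF_{2^k}$.
\item $\gcd(k,n)=1$.
\item There is a linear form $\psi:\FF_{2^k}\to\FF_2$, independent of $y$ and of the absolute value, which is $1$ on the labels of $W_y\cap O^*$ and $0$ on the labels of $W_y\cap(O^*+O^*)$.
\end{enumerate}
\end{lemma}
\begin{proof}
At the radii $|x|=|y|$ and $|\zeta|=|y|^{-\Delta}$ the dominant terms are those of $(r,s)$ and $(s,r)$. They include the highest power of $x$ and the lowest power of $\zeta$, respectively. This gives 1.

An isometry in $\Phi_y$ acts on the labels as $\phi$ and fixes only one non-zero vector of $V_y^*$. This gives 2.

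For 3, restrict the form of Lemma~\ref{orbits} to $W_y$ for one choice of $y$ and of the absolute value. Any other choice is related to it by a $\KK$-isomorphism respecting the valuation rings, and such a map preserves $O^*$ and the labels.
\end{proof}

Put $Y=y^{[-D]}$ and $Z=z^{[-r]}$. Then
\begin{equation}\label{sep}
B^*(y,z)=\sum_{i,j}a_{ij}^{[-i]}Z^{[r-i]}Y^{[j-i+D]}
\end{equation}
is an ordinary polynomial, separable in $Y$.

\begin{lemma}\label{zero}
Let $|z|<1$, $m=|z|^{-1/\Delta}$ and $N=\{w\in R_z:|w|<m\}$.
\begin{enumerate}
\item $\dim N=D-k$, $N^\perp=\{w\in R_z:|w|\le m\}$, and $|w|\le1$ for $w\in N$.
\item The map $q(w)=\overline{zw^\Delta}$ is a quadratic map $N^\perp\to\FF_{2^k}$. It vanishes exactly on $N$, is constant on the cosets of $N$, and satisfies $\Tr\, q=Q$.
\item Two elements of $N^\perp\setminus N$ with the same value of $q$ are $G_z$-conjugate.
\end{enumerate}
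\end{lemma}
\begin{proof}
At radius $m$ the dominant powers of $w$ in $B^*(w,z)$ are $w^{[-k]}$ and $w^{[k]}$. So the roots with $|w|<m$ and those with $|w|\le m$ form spaces of dimensions $D-k$ and $D+k$. They are orthogonal, because their pairing has absolute value less than $1$. If $1<|w|<m$, choose $\alpha>m$ with $|z|M(\alpha,|w|)=1$. By \eqref{top}, a single term of $B^*(w,z)$ has the largest absolute value $1/\alpha$, so $w$ is not a root. This proves 1.

The residue of $z^{1/\Delta}w$ identifies $N^\perp/N$ with $\FF_{2^{2k}}$, and $q$ becomes the $\Delta$-th power map. Together with \eqref{res} this proves 2.

A non-zero fibre of $q$ has $|N|([k]+1)=[D]+[D-k]$ elements and is preserved by inertia. Its elements satisfy $|w^{[-D]}|=|Z|^{-1/([D]+[D-k])}$, so it is a single inertia orbit.
\end{proof}

Let $d$ be the largest index with $a_{0d}\ne0$, and $u$ the least index with $a_{u,u+D}\ne0$. Thus $u=0$ if and only if $d=D$. For $u>0$ put
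\[ \kappa=a_{u,u+D}/a_{0d},\qquad e=\gcd([u]-1,[D]-[d]). \]

\begin{lemma}\label{edge}
\begin{enumerate}
\item Let $u>0$ and $|y|>1$. At the radius of the smallest non-zero elements of $V_y$, the dominant terms of $B$ are those of $(0,d)$ and $(u,u+D)$. Moreover, $\kappa$ is not an $e$-th power in $\FF$.
\item Let $|z|>1$ and let $w\in R_z$ satisfy $|w|>1$. Then $u>0$, and
\[ (a_{0d}z)^{[u]-1}\,w^{-[u]([D]-[d])} \]
has residue $\kappa$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. The line through $(1,[d])$ and $([u],[u+D])$ has slope greater than $[D]$. All other points $([i],[j])$ with $a_{ij}\ne0$ lie strictly below it. Indeed, $j\le d$ for $i=0$; $[j]\le[D][i]/2\le[D]([i]-1)$ for $0<i<u$; and $[j]\le[D][i]$ for $i\ge u$. This proves the first claim.

Put $b=([u]-1)/e$ and $a=([u+D]-[d])/e$; these integers are coprime. For each of the $[u]-1$ smallest non-zero roots $x$, the residue of $x^by^a$ is an $e$-th root of $1/\kappa$. Each such value is taken on $b$ roots, which form one inertia orbit. If a value lay in $\FF$, the $G_y$-orbit of these roots would be rational, against (H).

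2. We have $|c_j(z)|\le|z|$ for all $j$, with equality for $j=d$, while $|c_j(z)|\le|z|^{1/2}$ for $j>d$. Also $|c_D(z)|=|z|^{[-u]}$. The segment from $([d],1)$ to $([D],[-u])$ has height greater than $1/2$ at abscissae up to $[D]/2$. So for $|w|>1$ only the terms with $j=d$ and $j=D$ can dominate. These must be two distinct terms, and their leading parts must cancel.
\end{proof}

\section{Characterization of Gold functions}\label{charact}

We first construct many conjugate elements of $R_z$. We then compare $N$ with its conjugates and obtain $D=k$. Finally we show that $s=0$ and that $F$ is a monomial.

\subsection{Conjugate roots}

Let $|z|\ne1$ and let $\Omega$ be the completion of $\overline{\KK(z)}$. We move $z$ inside a disc. For $\rho\in|\Omega^*|$ let $\cT$ be the Tate algebra of power series over $\Omega$ which converge for $|\eps|\le\rho$. Let $\cA$ be its integral closure in an algebraic closure of its field of fractions.

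A \emph{point} $P$ is an $\Omega$-homomorphism $\cA\to\Omega$, written $f\mapsto f(P)$; it lies \emph{over} $\eps(P)$. There are points over every element of the disc. We use the following standard facts \cite[Chapters 5 and 6]{BGR}: $\cT$ is integrally closed; the supremum $\|f\|=\sup_P|f(P)|$ is attained; and an element of an affinoid algebra with supremum norm less than $1$ is topologically nilpotent. They have two consequences.

\smallskip
(A) \emph{If $\|f\|\le1$ and the residues of the $f(P)$ take finitely many values, they are all equal.} Otherwise some polynomial $h$ in $f$ has exactly the residues $0$ and $1$. Then $\|\wp h\|<1$, and $h^{[i]}$ converges to a non-trivial idempotent of the domain $\cT[f]$.

\smallskip
Fix a point $P_0$ over $0$. For $c\in\Omega$ define $\xi_c\in\cA$ by $\wp\,\xi_c=c\eps$ and $\xi_c(P_0)=0$. It is additive in $c$. It lies in $\cT$ if and only if the series $\sum_{i\ge0}(c\eps)^{[i]}$ does, that is, if and only if $|c|\rho<1$. In that case $\|\xi_c\|<1$.

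\smallskip
(B) \emph{Let $U\subset\Omega$ be a finite additive group, let $w\in\Omega$, and let $\chi:U\to\FF_2$ be a linear form vanishing on $U^0=\{v\in U:|B(v,w)|\rho<1\}$. Then there is a point $P$ over $0$ with $\xi_{B(v,w)}(P)=\chi(v)$ for all $v\in U$.} Indeed, as $\sigma$ ranges over $\mathrm{Aut}(\cA/\cT)$, the forms $v\mapsto\sigma\xi_{B(v,w)}+\xi_{B(v,w)}$ make up a group whose common kernel is $U^0$. So $\chi$ is one of them, and we take $P=P_0\circ\sigma$.

\begin{lemma}\label{disc}
Let $0\ne w\in R_z$ and $\alpha\in|\Omega^*|$, and suppose that $\rho=1/M(\alpha,|w|)$ is less than $|z|$. Define $\beta$ by $|z|M(\alpha,\beta)=1$. Let $P_1$ be a point with $B^*(w,\eps(P_1))=0$. Then there is $\eta\in\cA$ with
\[ B^*(w+\eta,z+\eps)=0,\qquad\eta(P_1)=0,\qquad\|\eta\|\le\beta. \]
All pairs $(w+\eta(P),z+\eps(P))$ lie on one component of $\cY$. For $v\in R_z$, the element
\[ J_v=\langle\eta,v\rangle_{z+\eps}+\Theta(v,w,\eps)+\xi_{B(v,w)} \]
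satisfies $\wp J_v=\eta B^*(v,\eps)$.
\end{lemma}
\begin{proof}
Since $\rho<|z|$, the leading coefficient $c_D(z+\eps)$ is a unit. So all roots of $B^*(\cdot,z+\eps)$ lie in $\cA$, and one of them, say $w+\eta$, takes the value $w$ at $P_1$. As $\cA$ is a domain, $(w+\eta,z+\eps)$ satisfies the equation of a component of $\cY$. Moreover
\begin{equation}\label{eta}
B^*(\eta,z+\eps)=B^*(w,\eps).
\end{equation}

Suppose that $\|\eta\|=|b|>\beta$ with $b\in\Omega$. Let $\omega$ be the largest absolute value of a coefficient of $B^*(bX,z)$. No cancellation occurs inside $c_j(z)$, because $|z|\ne1$. Hence $\omega>1/\alpha\ge\|B^*(w,\eps)\|$ and $\omega>\|B^*(\eta,\eps)\|$. By \eqref{eta}, $\|B^*(\eta,z)\|<\omega$. The residues of $\eta(P)/b$ are therefore roots of a fixed non-zero polynomial. By (A) they all vanish, which contradicts $\|\eta\|=|b|$.

The last formula follows from \eqref{wp} and \eqref{eta}.
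\end{proof}

\begin{lemma}\label{level}
Let $w$, $\alpha$ and $\rho$ be as in Lemma~\ref{disc}. Let $\chi$ be a linear form on $U=\{v\in R_z:|v|\le\alpha\}$ which vanishes whenever $|B(v,w)|\rho<1$. Then there is $\delta\in R_z$ such that $w+\delta\in G_zw$ and $\langle\delta,v\rangle_z=\chi(v)$ for all $v\in U$.
\end{lemma}
\begin{proof}
Take $P_1=P_0$. For $v\in U$ we have $\rho M(\beta,|v|)<1$, so $\|\wp J_v\|<1$. Since $J_v(P_0)=0$, all residues of $J_v$ vanish by (A). For $P$ over $0$ this means $\langle\eta(P),v\rangle_z=\xi_{B(v,w)}(P)$. Choose $P$ by (B) and put $\delta=\eta(P)$.
\end{proof}

Now let $|z|<1$. For $w\in R_z\setminus N^\perp$ put
\[ U_w=\{v\in R_z:|v+\lambda_vw|<|w|\text{ for some }\lambda_v\in\FF_{2^k}\}. \]
This subspace contains $N^\perp$, so $U_w^\perp\subseteq N$. The map $v\mapsto\lambda_v$ is linear.

\begin{lemma}\label{descend}
If $w\in R_z\setminus N^\perp$, then $w+U_w^\perp\subseteq G_zw$.
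\end{lemma}
\begin{proof}
Let $0\ne\delta\in U_w^\perp$, and let $\alpha$ be the least value of $|v|$ with $v\in R_z$ and $\langle\delta,v\rangle_z=1$. Then $\alpha\ge|w|>m$, so $\rho=1/M(\alpha,|w|)<|z|$. Suppose that $|v|\le\alpha$ and $|B(v,w)|\rho<1$. By \eqref{top}, either $|v|<\alpha$, or $|v|=|w|$ and $\overline{v/w}\in\FF_{2^k}$. In both cases $\langle\delta,v\rangle_z=0$.

Lemma~\ref{level} gives a conjugate $w'=w+\delta'$ of $w$ such that $\delta+\delta'$ is orthogonal to all $v$ with $|v|\le\alpha$. In particular $\delta'\in U_w^\perp\subseteq N$, so $U_{w'}=U_w$. Replace $(w,\delta)$ by $(w',\delta+\delta')$. This leaves $w+\delta$ unchanged and either makes $\delta$ zero or increases $\alpha$. After finitely many steps $\delta=0$.
\end{proof}

The next result shows that, on a coset of $N^\perp$, the values of $k$ quadratic functions determine the orbit.

\begin{proposition}\label{quadratic}
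Let $w\in R_z\setminus N^\perp$. There is a linear map $\ell:N^\perp\to\FF_{2^k}$ such that $\theta=q+\ell$ has the following properties for all $\delta\in N^\perp$:
\begin{enumerate}
\item $\Tr\,\theta(\delta)=Q(w+\delta)+Q(w)$;
\item $(w+\delta,z)\sim(w,z+\zeta)$, where $\zeta\in W_w$ has label $\theta(\delta)$.
\end{enumerate}
\end{proposition}
\begin{proof}
We use Lemma~\ref{disc} with $\alpha=\beta=m$ and $\rho=|w|^{-[r]}m^{-[s]}<|z|$. Let $U^0=\{v\in U_w:|B(v,w)|\rho<1\}$. If $m\le|v|<|w|$, then $|B(v,w)|\rho\ge1$ by \eqref{top}. So the kernel of $v\mapsto\lambda_v$ on $U^0$ lies in $N$. Since the trace form is non-degenerate, there is a linear map $\ell$ with
\begin{equation}\label{ell}
\langle\delta,v\rangle_z=\Tr\bigl(\lambda_v^{[s]}\ell(\delta)\bigr)\qquad(\delta\in N^\perp,\ v\in U^0).
\end{equation}
As $B(w,w)=0$, we may take $v=w$ here. This gives 1.

Fix $\delta$ and let $\zeta$ be as in 2. Then $|\zeta|\le|w|^{-\Delta}<\rho$. Choose $P_1$ over $\zeta$, and let $\eta$ be given by Lemma~\ref{disc}. For $v\in U_w$ and $\lambda=\lambda_v$, put $J'_v=J_v+\Theta(\lambda\eta,\eta,z+\eps)$. By \eqref{wp} and \eqref{eta},
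\[ \wp J_v'=(z+\eps)B(\lambda\eta,\eta)+\eta B^*(v+\lambda w,\eps)+\eta\bigl(B^*(\lambda w,\eps)+\lambda B^*(w,\eps)\bigr). \]
Each summand has norm less than $1$. In the first, the two terms of degree $\Delta$ cancel. For the second, $\rho M(m,|v+\lambda w|)<1$. In the third, the only term which could have norm $1$ is that of $(s,r)$, and it carries the factor $\lambda^{[k]}+\lambda=0$.

By (A), $J'_v$ has a constant residue $j(v)\in\FF_2$. We have
\[ J_v'(P_1)=\Theta(v,w,\zeta)+\xi_{B(v,w)}(P_1). \]
So $j$ is linear, and \eqref{res} gives $j(v)=\Tr(\lambda_v^{[s]}\theta(\delta))$ for $v\in U^0$.

For $\delta'\in N^\perp$ define a linear form on $U_w$ by
\[ \chi_{\delta'}(v)=\langle\delta',v\rangle_z+\Tr\bigl(\lambda_v^{[s]}q(\delta')\bigr). \]
If $P$ lies over $0$, then $\eta(P)\in N^\perp$. Evaluating $J'_v$ at $P$ and using \eqref{res}, we get
\[ \chi_{\eta(P)}(v)=j(v)+\xi_{B(v,w)}(P). \]
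By \eqref{ell}, the form $\chi_\delta+j$ vanishes on $U^0$. Hence (B) provides $P$ over $0$ such that $\delta'=\eta(P)$ satisfies $\chi_{\delta'}=\chi_\delta$.

Restricting this equality to $N^\perp$, where $\lambda_v=0$, we find $\delta+\delta'\in N$. Then $q(\delta)=q(\delta')$, and therefore $\delta+\delta'\in U_w^\perp=U_{w+\delta}^\perp$. Lemmas~\ref{descend} and~\ref{disc} now give
\[ (w+\delta,z)\sim(w+\delta',z)\sim(w,z+\zeta).\qedhere \]
\end{proof}

\subsection{The intersection of $N$ with its conjugates}

\begin{theorem}\label{stable}
We have $gN=N$ for every $g\in\Phi_z$, and hence also for every $g\in G_z$.
\end{theorem}
\begin{proof}
Let $g\in\Phi_z$ and suppose that $h=\dim(N\cap g^{-1}N)$ is less than $D-k$. Put
\[ E=\{w\in R_z:gw+w\in N^\perp\},\qquad E_0=E\cap N^\perp=(N+g^{-1}N)^\perp. \]
Then $\dim E\ge\dim N^\perp=D+k$, while Grassmann's formula gives $\dim E_0=2k+h<D+k$. So we can choose $w\in E\setminus N^\perp$. Let $\delta_0=gw+w$, and let $\theta$ be given by Proposition~\ref{quadratic}. Let $E_1$ be a complement of $N\cap g^{-1}N$ in $E_0$, so that $\dim E_1=2k$. For $\delta\in E_1$ define
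\begin{align*}
\Psi_0(\delta)&=\bigl(q(g\delta)+q(\delta),\ \psi(q(\delta))\bigr),\\
\Psi(\delta)&=\bigl(\theta(\delta_0+g\delta)+\theta(\delta),\ \psi(\theta(\delta))\bigr).
\end{align*}
Note that $g(w+\delta)=w+\delta_0+g\delta$. Since $g$ preserves $Q$, the first entries of $\Psi_0$ and $\Psi$ have trace zero. Thus both maps take values in $\ker\Tr\times\FF_2\cong\FF_2^k$. They have degree at most two and differ by an affine map.

We claim that $\Psi_0$ vanishes only at $0$. Let $0\ne\delta\in E_1$ with $q(g\delta)=q(\delta)$. This value is non-zero, since $\delta\notin N\cap g^{-1}N$. By Lemma~\ref{zero}, $g\delta\in G_z\delta$. So the orbit of $\delta$ is rational, and $(\delta,z)\in\Gamma$. Now $z\in W_\delta$ has label $q(\delta)$, so $\psi(q(\delta))=1$ by Lemma~\ref{infty}. This proves the claim.

We apply the Chevalley--Warning argument. In coordinates, the size of the fibre of $\Psi$ over $(b_1,\dots,b_k)$ is congruent modulo $2$ to
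\[ \sum_{\delta\in E_1}\prod_{i=1}^k\bigl(1+b_i+\Psi(\delta)_i\bigr). \]
Polynomials of degree less than $2k$ sum to zero over $E_1$. So this sum does not change when an affine map is added to $\Psi$. Since $|\Psi_0^{-1}(0)|=1$, every fibre of $\Psi$ has odd size.

Choose $\delta_1,\delta_2\in E_1$ with $\Psi(\delta_1)=(0,0)$ and $\Psi(\delta_2)=(0,1)$. Let $\zeta_i\in W_w$ have label $\theta(\delta_i)$. By Proposition~\ref{quadratic},
\[ (w+\delta_i,z)\sim(w,z+\zeta_i)\sim(g(w+\delta_i),z). \]
So the orbit of $w+\delta_i$ is rational, and $(w,z+\zeta_i)\in\Gamma$ for $i=1,2$. Hence $\zeta_1+\zeta_2\in O^*+O^*$ in $V_w^*$. But $\psi$ takes the value $1$ on the label of $\zeta_1+\zeta_2$, which contradicts Lemma~\ref{infty}.
\end{proof}

\begin{proposition}\label{Nzero}
We have $N=0$, that is, $D=k$.
\end{proposition}
\begin{proof}
Suppose that $\nu=\dim N>0$. We show that $|w|\le1$ for every $w\in N$ and \emph{every} absolute value on $\overline{\KK(z)}$. Then $N\subseteq\KK$, against primitivity.

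\smallskip
\emph{The place $z=0$.} This follows from Lemma~\ref{zero}, because $N$ is $G_z$-stable.

\smallskip
\emph{A place $z=z_0\in\KK^*$.} In \eqref{sep}, let $S(Z)=c_{-D}(z)$ be the coefficient of $Y$, let $T(Y)$ be that of $Z$, and let $a$ be that of $YZ$. The polynomial $T$ is linearized and monic of degree $[\nu]$. Differentiating with respect to $Z$, we see that each root satisfies $S(Z)Y'=T(Y)$.

Let $Y$ range over the elements $w^{[-D]}$ with $0\ne w\in N$, and put $f=\prod Y$. By Theorem~\ref{stable}, $f\in\KK(Z)$. The polynomial $X\prod(X+Y)$ is linearized with derivative $f$. Expanding its logarithmic derivative at infinity gives $\sum Y^{[j]-1}=0$ for $0<j<\nu$ and $\sum Y^{[\nu]-1}=f$. Hence
\begin{equation}\label{ode}
S\,f'/f=\sum T(Y)/Y=f+a.
\end{equation}
Let $\mathrm{ord}$ be the valuation at $z_0$, normalized on $\KK(Z)$, and let $t=\mathrm{ord}\,S$. If $t=0$, then $c_D(z)$ is a unit and all roots are integral. Let $t\ge1$. If $a\ne0$, then $S$ is separable and $t=1$. So in every case \eqref{ode} gives $\mathrm{ord}f\ge t-1$.

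By primitivity some $c_j(z)$ is a unit at $z_0$. Let $D'$ be the largest such $j$. The spaces $R^-=\{w\in R_z:|w|<1\}$ and $R^+=\{w\in R_z:|w|\le1\}$ have dimensions $D-D'$ and $D+D'$. They are orthogonal, so $R^+=(R^-)^\perp$. The orders of $w^{[-D]}$, for $0\ne w\in R^-$, add up to $t$.

Suppose that $N\not\subseteq R^+$. Since $N\subseteq N^\perp$, it follows that $R^-\not\subseteq N$. So the positive orders of the factors of $f$ add up to less than $t$. Their sum is an integer, because these factors are separable and are permuted by inertia. Some other factor has negative order. Hence $\mathrm{ord}f<t-1$, a contradiction.

\smallskip
\emph{The place $z=\infty$.} Suppose that $w\in N$ and $|w|>1$. Let $g\in\Phi_z$ be an isometry and put $v=gw\in N$. If $\overline{v/w}\notin\FF_{2^k}$, then $|B(v,w)|=|w|^\Delta$. Lemma~\ref{level} with $\alpha=|w|$ then gives $w+\delta\in G_zw\subseteq N$ with $\langle\delta,v\rangle_z=1$. This contradicts $N\subseteq N^\perp$. So $\overline{gw/w}\in\FF_{2^k}^*$.

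By Lemma~\ref{edge} we have $u>0$, and some monomial in $a_{0d}z$ and $w^{-1}$ has a residue $\gamma$ with $\gamma^e=\kappa$. Applying $g$, we see that $\omega=\phi(\gamma)/\gamma$ lies in $\FF_{2^k}^*$. Also $\omega^e=1$. Since $\gcd(k,n)=1$, some power $\mu$ of $\omega$ satisfies $\mu^{2^n-1}=\omega$. Then $\gamma/\mu\in\FF$ is an $e$-th root of $\kappa$, which contradicts Lemma~\ref{edge}.
\end{proof}

\subsection{The case $D=k$}

We now work in $V=V_y$, with $G=G_y$ and $\Phi=\Phi_y$. By Proposition~\ref{Nzero}, $|i-j|\le k$ whenever $a_{ij}\ne0$. In particular $A_r=y^{[s]}$.

\begin{lemma}\label{proper}
Let $|y|>1$ and let $U\ne V$ be a $G$-stable subspace of $V$. Then $x\mapsto\overline{x/y}$ maps $U$ injectively to a proper subspace of $\FF_{2^k}$.
\end{lemma}
\begin{proof}
Let $z\ne0$ belong to the annihilator of $U$ in $V_y^*$. For an absolute value with $|z|<1$ we have $N=0$ and $R_z=N^\perp$. So $|y|=|z|^{-1/\Delta}>1$, and $z\in W_y$ for that absolute value. The annihilator is $G$-stable, so it also meets $W_y$ non-trivially for the given absolute value. By \eqref{res}, the image of $U$ is a proper subspace of $\FF_{2^k}$.

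Let $b$ be the number of non-zero $x\in U$ with $|x|<|y|$. Then $|U|\le(b+1)2^{k-1}$. Each such $x$ satisfies $|x|\le|y|^{-[k]}$, for otherwise $(xy^{[k]})^{[s]}$ would be the only dominant term of $B(x,y)$. Similarly, for an absolute value with $|y|<1$, all $x\in V$ satisfy $|x|\le|y|^{-[-k]}$, for otherwise $(x^{[k]}y)^{[s]}$ would dominate.

The product $f\in\KK(y)$ of the non-zero elements of $U$ has no poles outside $0$ and $\infty$, because $A_r=y^{[s]}$. Therefore
\[ 0\ge\mathrm{ord}_\infty f+\mathrm{ord}_0f\ge b2^k-(|U|-b-1)-2^{-k}|U|\ge(b-1)2^{k-1}+\frac{b+1}2. \]
This forces $b=0$.
\end{proof}

\begin{lemma}\label{elation}
Let $C\subseteq H$ be subspaces of $V$ such that $w+C\subseteq Gw$ for all $w\in V\setminus H$. Suppose that some element of $\Phi$ stabilizes $C$. Then $gC\subseteq H$ for all $g\in G$.
\end{lemma}
\begin{proof}
Suppose that $gC\not\subseteq H$. Consider sequences of $G$-conjugates $(C_i,H_i)$ of $(C,H)$, for $0\le i\le t$, which begin and end with $(C,H)$ and satisfy $C_{i-1}\not\subseteq H_i$. The powers of $g^{-1}$ provide such a sequence. Take one with $t$ minimal. Then $t\ge2$, and $C_j\subseteq H_i$ for $j<i-1$.

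Choose $x_i\in C_i\setminus H_{i+1}$ for $1\le i<t$, and put $x=x_1+\dots+x_{t-1}$. For any $x_0\in C\setminus H_1$ and $1\le i\le t$ we have $x_0+\dots+x_{i-1}\notin H_i$. So the vectors
\[ x_0,\quad x_0+x_1,\quad\dots,\quad x_0+x,\quad x \]
are all conjugate. Thus $Gx$ contains $C\setminus H_1$, which is more than half of $C\setminus\{0\}$. Only one orbit can contain more than half of this set, so $Gx$ is rational. It has more than one element, against (H).
\end{proof}

\begin{proposition}\label{szero}
We have $s=0$.
\end{proposition}
\begin{proof}
Assume that $s>0$.

Suppose first that $u=0$, so that $d=k$. Let $|y|<1$ and $C=\{x\in V:|x|\le1\}$. Then $\dim C=k<r$. For $1<|x|<|y|^{-[-k]}$ the term $x^{[k]}y$ dominates $B(x,y)$. With the bound in the proof of Lemma~\ref{proper}, this shows that every $w\in V\setminus C$ has $|w|=|y|^{-1/2^k}$. The wild inertia orbit of $w$ has at least $2^k$ elements and lies in $w+C$, so it equals $w+C$. Lemma~\ref{elation} with $H=C$ shows that $C$ is $G$-stable. But by Lemma~\ref{proper} a proper $G$-stable subspace has dimension less than $k$.

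Suppose now that $u>0$, so that $1\le d<k$. Let $|y|>1$, let $x_0$ be a smallest non-zero element of $V$, and put
\[ C=\{x\in V:|x|\le|x_0|\},\qquad H=\{x\in V:\overline{x/y}\in\FF_{2^d}\}. \]
Then $|x_0|<1$ and $C\subseteq H\ne V$. Let $w\in V\setminus H$ and $\lambda=\overline{w/y}$. By Lemma~\ref{edge}, the polynomial
\[ B(w+x_0X_1,y+x_0X_2)=B(x_0X_1,y)+B(x_0X_2,w)+B(x_0X_1,x_0X_2), \]
divided by $a_{0d}x_0y^{[d]}$, has the reduction
\[ (X_1+\lambda X_2)^{[u]}+(X_1+\lambda X_2)+(\lambda+\lambda^{[d]})X_2. \]
This is irreducible, because $\lambda\ne\lambda^{[d]}$.

Write $B=\Pi_1\Pi_2$, where $\Pi_1$ is the irreducible factor over $\KK$ vanishing at $(w,y)$. Make the same substitution in both factors and normalize them. The reduction of $\Pi_1$ vanishes at the origin, so by Gauss's lemma that of $\Pi_2$ is a non-zero constant. Hence $\Pi_2(\cdot,y)$ has no root in $w+C$, which means that $w+C\subseteq Gw$.

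By Lemma~\ref{elation}, the conjugates of $C$ span a $G$-stable subspace of $H$. It contains $x_0$, against Lemma~\ref{proper}.
\end{proof}

We are left with a polynomial of Gold degree, the situation studied in \cite{AMR,AJD}. For quadratic polynomials there is a short direct argument.

\begin{proposition}\label{monomial}
We have $F=x^{[k]+1}$.
\end{proposition}
\begin{proof}
Otherwise, let $a_{ij}x^{[i]+[j]}$, with $i<j<k$, be the term of second highest degree. Put $\gamma=[k]-[i]-[j]\ge2^{k-2}$. By Hensel's lemma, the elements of $V$ are Laurent series in $1/y$, indexed by $\lambda\in\FF_{2^k}$:
\[ x_\lambda=\lambda y+b_\lambda y^{-\gamma}+\text{lower terms},\qquad b_\lambda=a_{ij}(\lambda^{[i]}+\lambda^{[j]}). \]
Those with $x_\lambda=\lambda y$ form a $\Phi$-stable subspace $U$. It is proper, as some $b_\lambda$ is non-zero.

Let $\{x_\lambda:\lambda\in\Lambda\}$ be an orbit outside $U$. Since $B/y$ is monic in $x$, the product $\Pi=\prod_\Lambda(X+x_\lambda)$ lies in $\KK[X,y]$. Let $\Pi_0=\prod_\Lambda(X+\lambda y)$. The difference $\Pi+\Pi_0$ is non-zero and has total degree at most $|\Lambda|-1-\gamma$. So $|\Lambda|>\gamma$. The part of $\Pi+\Pi_0$ of that degree is
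\[ y^{-\gamma}\,\Pi_0\sum_{\lambda\in\Lambda}\frac{b_\lambda}{X+\lambda y}. \]
As this is a polynomial in $X$ and $y$, we have $\sum_\Lambda b_\lambda/(X+\lambda)=O(X^{-1-\gamma})$ at infinity. In other words,
\begin{equation}\label{sums}
\sum_{\lambda\in\Lambda}b_\lambda\lambda^t=0\qquad(0\le t<\gamma).
\end{equation}

Since $|\Lambda|>2^{k-2}$, there are at most three orbits outside $U$. By (H) none is rational. So there are two or three, and $\Phi$ permutes them cyclically.

Suppose that there are two. Their images in $V/U$ have equal size and cover the set of non-zero vectors, whose size is odd. Hence the images coincide and form a rational orbit. Lemma~\ref{orbits} gives $|V/U|=2$. Then $|\Lambda|=2^{k-2}$, a contradiction.

Suppose that there are three. Then $\gamma<2^k/3$, which forces $(i,j)=(k-2,k-1)$. Put $p_t=\sum_\Lambda\lambda^t$ and regard $t$ as a binary word of length $k$. By \eqref{sums}, $p_t$ is unchanged when the two leading digits of $t$ are exchanged. A cyclic shift of $t$ replaces $p_t$ by $p_{2t}=p_t^2$. So $p_t$ is unchanged when any two adjacent digits are exchanged, and hence under all permutations of the digits. In particular $p_{2t}=p_t$ for all $t$. Thus $\Lambda$ and $\{\lambda^2:\lambda\in\Lambda\}$ have the same power sums, and they coincide. The orbit is then rational, a contradiction.
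\end{proof}

\begin{theorem}\label{main}
Let $F\in\FF_{2^n}[x]$ be a quadratic polynomial of degree at most $2^{n/4}$. Then $F$ is APN over $\FF_{2^n}$ if and only if
\[ F(x)=L_1\bigl(L_2(x)^{2^k+1}\bigr)+L_3(x) \]
in $\FF_{2^n}[x]$, where $\gcd(k,n)=1$, $L_1$ and $L_2$ are linearized permutations of $\FF_{2^n}$, and $L_3$ is affine.
\end{theorem}
\begin{proof}
Such a polynomial is extended affine equivalent to a Gold function, so it is APN. Conversely, let $F$ be APN and decompose it as in Lemma~\ref{decomp}. Then $L_2$ is a permutation, and $F_0$ satisfies (H) by Lemma~\ref{weil}. Proposition~\ref{monomial} and Lemma~\ref{infty} give $F_0=x^{[k]+1}$ with $\gcd(k,n)=1$.

Suppose that $L_1(c)=0$ for some $c\in\FF^*$. Since $n\ge3$, the quadratic form $\Tr_{\FF/\FF_2}(ct^{[k]+1})$ has a zero $t\ne0$. So $ct^{[k]+1}=x^{[k]}+x$ for some $x\in\FF\setminus\FF_2$. The polar form of $F_0$ takes the value $c$ at $(x/t,1/t)$. This gives an $\FF$-point of $\cX$ off the three lines, a contradiction.
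\end{proof}

\section{Distinguishers for exceptional APN functions}\label{disting}

We can now prove the conjecture of \cite{AMR} for quadratic functions.

\begin{theorem}\label{exceptional}
A quadratic polynomial $F\in\FF_{2^n}[x]$ is exceptional APN if and only if it has the form \eqref{gold} over $\FF_{2^n}$, with $\gcd(k,n)=1$, $L_1$ and $L_2$ linearized permutations of $\FF_{2^n}$, and $L_3$ affine.
\end{theorem}
\begin{proof}
Let $F$ be exceptional and decompose it over $\FF$ as in Lemma~\ref{decomp}. Choose $t$ such that $F$ is APN over $\FF_{2^{nt}}$ and $\deg F\le2^{nt/4}$. Primitivity does not depend on the field. So the proof of Theorem~\ref{main} shows that $F_0=x^{[k]+1}$, that $\gcd(k,nt)=1$, and that $L_1$ and $L_2$ have no roots in $\FF_{2^{nt}}^*$.

Conversely, let $t$ be a prime larger than $k$, $\deg L_1$ and $\deg L_2$. Then $\gcd(k,nt)=1$, and any root of $L_1$ or $L_2$ in $\FF_{2^{nt}}$ already lies in $\FF$. Hence $F$ is APN over $\FF_{2^{nt}}$.
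\end{proof}

This gives a distinguisher, in the sense of \cite{GZ}, for exceptional quadratic APN polynomials. One computes $L_1$, $F_0$ and $L_2$ by the Euclidean algorithm, as in Lemma~\ref{decomp}. One then checks that $F_0$ is a monomial $x^{[k]+1}$ with $\gcd(k,n)=1$, and that $L_1$ and $L_2$ are invertible on $\FF_{2^n}$. The running time is polynomial in $n$ and $\log\deg F$.

\begin{remark}
The bound in Theorem~\ref{main} is optimal up to a constant factor. Let $n=4t$ with $t\ge3$ odd, let $0<\sigma<n$ with $\gcd(\sigma,2t)=1$, and let $i=\sigma t\bmod4$. Let $\omega\in\FF_{2^n}^*$ have order $2^{3t}+2^{2t}+2^t+1$. Budaghyan, Carlet and Leander \cite{BCL} proved that
\[ x^{2^\sigma+1}+\omega x^{2^{it}+2^{(4-i)t+\sigma}} \]
is APN over $\FF_{2^n}$ and inequivalent to the Gold functions. For $\sigma=t+4$ this is the function $x^{2^{t+4}+1}+\omega x^{2^t+16}$, which has degree $16\cdot2^{n/4}+1$.
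\end{remark}

\begin{remark}
We do not know whether the exponent $1/4$ can be increased when $n$ is prime. It would also be interesting to adapt the method to planar Dembowski--Ostrom polynomials in odd characteristic. The answer must be different there, since the Coulter--Matthews polynomial $x^{10}+x^6-x^2$ is planar over all extensions of $\FF_3$ of odd degree.
\end{remark}

\end{document}
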